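\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sH}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\Large\bf The second term of Arveson's Gauss-Bonnet-Chern formula}
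\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Zhang and Zhu showed that the curvature invariant and the Euler characteristic of a quotient of $H^2_d\otimes\C^N$ agree exactly when the submodule is locally algebraic. This equality compares the leading terms of the trace and the rank of $I-\phi^{n+1}(I)$. We compute the next term. For every polynomially generated submodule, the second coefficient of the trace is the mass of a Chern current in the unit ball, and the error in the Gauss-Bonnet-Chern formula is the projective mass of that current outside the ball. No smoothness, transversality or homogeneity is assumed. For all locally algebraic submodules we obtain two-sided bounds. If the torsion has generic nilpotency order at most the dimension of the current, we obtain the exact coefficient and characterize when the formula holds to second order. This bound on the nilpotency order is sharp.
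\end{abstract}

\noindent{\bf Key Words:} Drury-Arveson module, curvature invariant, Gauss-Bonnet-Chern formula, Chern current, locally algebraic submodules

\section{Introduction}

Fix $d\ge2$, and write $\B$ for the open unit ball of $\C^d$ and $\cP=\C[z_1,\dots,z_d]$. The Drury-Arveson space $H_d^2$ is the Hilbert $\cP$-module on $\B$ with reproducing kernel $(1-\langle z,\lambda\rangle)^{-1}$. Let $\M$ be a closed submodule of $\sH=H^2_d\otimes\C^N$, let $S_{z_i}$ be the compressions of the coordinate multipliers to $\M^\perp$, and put $\phi(A)=\sum_iS_{z_i}AS_{z_i}^*$. We study the two sequences
$$
t_n(\M)=\tr\big(I-\phi^{n+1}(I)\big),\qquad r_n(\M)=\rank\big(I-\phi^{n+1}(I)\big).
$$
By \cite[Theorems C and D]{Ar}, Arveson's curvature invariant and Euler characteristic of $\M^\perp$ are
$$
K=\lim_{n\to\infty} d!\,t_n/n^d,\qquad \chi=\lim_{n\to\infty} d!\,r_n/n^d .
$$
Arveson \cite{Ar} proved the Gauss-Bonnet-Chern formula $K=\chi$ for graded modules, and Fang \cite{Fa} proved it for polynomially generated $\M$. Put $E_\lambda\M=\{f(\lambda):f\in\M\}$ and $l=\max_{\lambda\in\B}\dim E_\lambda\M$. Then $K=N-l$ by the theorem of Greene, Richter and Sundberg \cite{GRS}. Wang, Zhang and Zhu call $\M$ \emph{locally algebraic} if some $E_\lambda\M$ of dimension $l$ is spanned by values of polynomials in $\M$. They proved \cite[Theorem 1.1]{WZZ} that $K=\chi$ if and only if $\M$ is locally algebraic. In \cite{WZZ2} they treated other coefficient algebras and other kernels.

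These results all concern the coefficient of $n^d$. For $N=1$ and $\M$ containing a nonzero polynomial, the formula reads $0=0$. This suggests the following question.

\begin{Problem}
Suppose that $K=\chi$. What is the next term of $t_n$, and when does it agree with the next term of $r_n$?
\end{Problem}

Let $\M$ be locally algebraic and of infinite codimension. Put $J=\M\cap\cP^N$, so that $\cP^N/J$ is Arveson's algebraic module of $\M^\perp$, and let
$$
k=\min\{\dim \cP^N/J,\ d-1\}\ge1,
$$
where $\dim$ is the Krull dimension. Since $r_n$ is a polynomial for large $n$, there is an integer $\chi'$ such that
$$
r_n=\chi\binom{n+d}{d}+\chi'\frac{n^k}{k!}+O(n^{k-1}).
$$
If $\chi=0$, then $k$ is Arveson's degree \cite[Section 7]{Ar} and $\chi'$ is the multiplicity of $\cP^N/J$. Let $\underline K'$ and $\overline K'$ be the lower and upper limits of
$$
\frac{k!}{n^k}\Big(t_n-K\binom{n+d}{d}\Big).
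$$
If they agree, we write $K'$ for the limit and call it the \emph{second curvature}.

The answer involves two currents. The Gauss map $\lambda\mapsto E_\lambda\M$ is rational. Let $\gamma$ be its Pl\"ucker vector, a $\Lambda^l\C^N$-valued polynomial whose entries have no common factor. Set
$$
\widetilde J=\{p\in\cP^N:p\wedge\gamma=0\},
$$
so that $\widetilde J/J$ is the torsion submodule of $\cP^N/J$. The letter $V$ runs over the $k$-dimensional irreducible components of the support of $\widetilde J/J$. We write $\mathfrak p_V$ for the prime ideal of $V$ and $m_V$ for the length of $(\widetilde J/J)_{\mathfrak p_V}$. The letter $Z$ runs over the irreducible analytic components of the sets $V\cap\B$. Let $\cO\M$ be the coherent subsheaf of $\cO^N$ generated by $\M$ on $\B$, and let $m_Z$ be the generic length of $\cO\widetilde J/\cO\M$ along $Z$. With $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\beta=dd^c|z|^2$, define
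$$
\Omega_J=dd^c\log|\gamma|^2+\sum_Vm_V[V],\qquad
\Omega_\M=dd^c\log|\gamma|^2+\sum_Zm_Z[Z].
$$
The first summand is the first Chern form of the bundle $\C^N/E_\lambda\M$, and it vanishes unless $k=d-1$. Thus $\Omega_J$ and $\Omega_\M$ are closed positive currents of bidimension $(k,k)$, on $\C^d$ and on $\B$ respectively. They coincide on $\B$ if $\M$ is generated by polynomials.

\begin{defn}
The \emph{thickness} of $\M$ is the least $\tau\geq 1$ such that $\mathfrak p_V^\tau(\widetilde J/J)_{\mathfrak p_V}=0$ for all $V$. If $V$ is a cone with vertex $0$, we call $\M$ \emph{locally algebraic along $V$} if $(\cO\M)_\lambda=(\cO J)_\lambda$ for some $\lambda\in V\cap\B$.
\end{defn}

With $\C^d$ in place of $V$, the last condition is the local algebraicity of \cite{WZZ}.

\begin{thm}\label{main1}
For every locally algebraic submodule $\M$ of infinite codimension,
$$
\int_\B\Omega_\M\wedge\beta^k\le\underline K'\le\overline K'\le\int_\B\Omega_J\wedge\beta^k
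=\chi'-\int_{\C^d\setminus\B}\Omega_J\wedge(dd^c\log|z|^2)^k .
$$
If $\M$ is generated by polynomials, or if its thickness is at most $k$, then $K'$ exists and
$$
K'=\int_\B\Omega_\M\wedge\beta^k .
$$
\end{thm}

This yields the criterion for the Gauss-Bonnet-Chern formula to hold to second order.

\begin{thm}\label{main2}
Let $\M$ be locally algebraic and of infinite codimension, and consider the following statements.
\begin{itemize}
\item[(1)] $K'$ exists and equals $\chi'$, that is, $r_n-t_n=o(n^k)$;
\item[(2)] $r_n-t_n=O(n^{k-1})$;
\item[(3)] $\gamma$ is homogeneous, every $V$ is a cone with vertex $0$, and $\M$ is locally algebraic along every $V$.
\end{itemize}
Then $(3)\Rightarrow(2)\Rightarrow(1)$, and $(1)$ implies the first two conditions in $(3)$. The three statements are equivalent if $\M$ is generated by polynomials or has thickness at most $k$.
\end{thm}

One would like to drop the condition on the thickness. This is impossible.

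\begin{thm}\label{main3}
For all $1\le k<d$ there are $N$ and a locally algebraic $\M\subset H^2_d\otimes \C^N$, with this value of $k$ and of thickness $k+1$, such that
$$
K'=\chi'=1+\int_\B\Omega_\M\wedge\beta^k .
$$
In particular, $(1)$ holds and $(3)$ fails.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] Theorem 1.1 of \cite{WZZ} gives $r_n-t_n=o(n^d)$ for locally algebraic $\M$. Theorem \ref{main1} gives $O(n^k)$ and, under either of its hypotheses, the coefficient of $n^k$. If $\chi=0$, then $K'$ is in those cases the volume of the zero variety in $\B$, counted with multiplicity and divided by $\pi^k/k!$.
\item[(2)] For a smooth variety transverse to the sphere, such a volume is to be expected from the Weyl law of Boutet de Monvel and Guillemin \cite{BG}. We use neither their calculus nor the essential normality of polynomial submodules proved in \cite{DFT}.
\item[(3)] We obtain traces by differentiating asymptotics of determinants, a method taken from Berman and Boucksom \cite{BB}. Their volume theorem, in the form given in \cite{BE}, is our main external input.
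\end{itemize}
\end{rem}

Section 2 computes the determinants. Section 3 deduces the trace asymptotics for polynomial submodules. Section 4 develops the boundary estimates needed for other submodules, and Section 5 proves Theorems \ref{main1} and \ref{main2}. Section 6 contains examples and the proof of Theorem \ref{main3}.

\section{Determinants of polynomial modules}

The aim of this section is Proposition \ref{det}. We first fix notation. Let $R$ be the degree operator, and let $\Pi_n$ be the projection onto the polynomials of degree at most $n$. For a module $J$ of polynomials, $J_{\le n}$ denotes its elements of degree at most $n$. Since $I-\phi^{n+1}(I)=P_{\M^\perp}\Pi_n|_{\M^\perp}$, we have
\begin{equation}\label{tr}
t_n(\M)=\tr(P_{\M^\perp}\Pi_n),\qquad r_n(\M)=\dim\cP^N_{\le n}/(\M\cap\cP^N_{\le n}).
\end{equation}
For $f$ homogeneous of degree $j$, and $\sigma$ the normalized measure on $\partial\B$,
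\begin{equation}\label{norms}
\|f\|^2=\binom{j+d-1}{d-1}\int|f|^2d\sigma,\qquad \sum_i\|z_if\|^2=\frac{j+d}{j+1}\|f\|^2 .
\end{equation}
The positive constants $c,C$ never depend on $n$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

In this section and the next, $J$ is any $\cP$-submodule of $\cP^N$, $l$ is its rank, and $1\le k\le d-1$ is an integer such that
\begin{equation}\label{adm}
k=d-1\quad\text{or}\quad\dim\cP^N/J\le k .
\end{equation}
We define $\gamma,\widetilde J,m_V$ and $\Omega_J$ as in the Introduction.

For a closed positive current $\Omega$ of bidimension $(k,k)$ on $\C^d$, put
$$
\theta_\Omega(u)=e^{-ku}\int_{|z|^2<e^u}\Omega\wedge\beta^k .
$$
The Lelong-Jensen formulas \cite[Chapter III]{De} state that
\begin{equation}\label{LJ}
\theta_\Omega(u_2)-\theta_\Omega(u_1)=\int_{e^{u_1}\le|z|^2<e^{u_2}}\Omega\wedge(dd^c\log|z|^2)^k,
\end{equation}
and that, for $k=d-1$ and a nonzero vector polynomial $g$,
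\begin{equation}\label{Jensen}
\int_0^s\theta_{dd^c\log|g|^2}(u)\,du=\int\log|g(e^{s/2}\xi)|^2d\sigma(\xi)-\int\log|g|^2d\sigma .
\end{equation}
Write $\theta=\theta_{\Omega_J}$. This function is increasing. It is continuous, because $\Omega_J$ has no mass on spheres, and
$$
\theta(\infty)=\deg\gamma+\sum_Vm_V\deg V .
$$

Let $S=\C[z_0,\dots,z_d]$. We identify $S_n$ with $\cP_{\le n}$ by setting $z_0=1$, so the homogenization $J^h\subset S^N$ has $J^h_n=J_{\le n}$. For $s\in\mathbb R$, define a Hermitian norm on $S^N_n$ by
$$
\|x\|_s^2=\|x(e^{-s/2},\cdot)\|^2=\langle e^{s(R-n)}x,x\rangle .
$$
Given graded modules $B\subset A\subset S^N$, it induces a subquotient norm on $A_n/B_n$. Let $w_n(A/B,s)$ be the logarithm of the determinant of the induced form $\|\cdot\|_s^2$ relative to the induced form $\|\cdot\|_0^2$. Gram determinants factor along filtrations, so $w_n$ is additive along them. Also
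\begin{equation}\label{free}
w_n(S,s)=-s\binom{n+d}{d+1}.
\end{equation}

We use the following theorem \cite[Theorem A]{BE}, which is due to \cite{BB} for manifolds. Let $Y\subset\mathbb P^d$ be a reduced irreducible variety of dimension $k$, and let $\psi,\psi'$ be continuous plurisubharmonic weights on $\cO_Y(1)$. Let $\mathcal B_n(\psi)$ be the set of sections $q$ of $\cO_Y(n)$ with $\sup_Y|q|^2e^{-n\psi}\le1$. Then
\begin{equation}\label{BE}
\lim_{n\to\infty}\frac{(k+1)!}{n^{k+1}}\log\frac{\operatorname{vol}\mathcal B_n(\psi)}{\operatorname{vol}\mathcal B_n(\psi')}
=\sum_{j=0}^k\int_Y(\psi-\psi')(dd^c\psi)^j\wedge(dd^c\psi')^{k-j},
\end{equation}
where $\operatorname{vol}$ is any Lebesgue measure. The reduction of modules to varieties in the next lemma follows an idea used in the arithmetic Hilbert-Samuel theorem \cite{Ra}.

\begin{lem}\label{torsion}
Suppose that $\dim A/B\le k+1$, and let $[A/B]$ be the $k$-dimensional cycle in $\C^d$ of the dehomogenized module. Then
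$$
w_n(A/B,s)=-\frac{n^{k+1}}{(k+1)!}\int_0^s\theta_{[A/B]}(u)\,du+o(n^{k+1}).
$$
\end{lem}

\begin{proof}
Take a graded prime filtration. By additivity we may assume that $A=B+Sg$, where $g$ is homogeneous and $\mathfrak q=\{q:qg\in B\}$ is prime. Since $|w_n|\le|s|n\dim A_n/B_n$, we may also assume that the zero set $\widehat Y\subset\C^{d+1}$ of $\mathfrak q$ has dimension $k+1$.

Let $D=\{|z_0|<e^{-s/2},\,|z|<1\}$. By \eqref{norms}, $\|x\|_s$ and $\sup_D|x|$ agree on $S_n^N$ up to factors polynomial in $n$. By Cartan's Theorem B, the map
$$
H^0(D,\cO A)\to H^0(D,\cO A/\cO B)\cong\cO(\widehat Y\cap D)
$$
is a continuous surjection of Fr\'echet spaces \cite{GR}, and so it is open. Fix $\rho<1$, and let $qg$ be homogeneous of degree $n$. Continuity gives
$$
\sup_{\widehat Y\cap\rho D}|q|\le C_\rho\sup_D|x|\quad\text{for all }x\in qg+B_n .
$$
Openness gives a lift $x$ of $q$ with $\sup_{\rho D}|x|\le C_\rho\sup_{\widehat Y\cap D}|q|$. We may replace $x$ by its homogeneous part of degree $n$, which lies in $qg+B_n$. Since $\rho$ is arbitrary, homogeneity shows that the subquotient norm of $qg$ equals $\sup_{\widehat Y\cap D}|q|$ up to a factor $e^{o(n)}$, uniformly in $q$. Such factors change logarithms of volumes by $o(n^{k+1})$.

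If $\widehat Y\subset\{z_0=0\}$, this supremum does not depend on $s$, and we are done. Otherwise let $W=\widehat Y\cap\{z_0=1\}$ and $u=\log|z|^2$. The supremum is the norm attached to the weight $\max(u,s)$ on the projective closure $Y$ of $W$, and $(S/\mathfrak q)_n=H^0(Y,\cO_Y(n))$ for large $n$. It remains to evaluate the right side of \eqref{BE}.

First take $\psi=f(u)$ and $\psi'=h(u)$, where $f,h$ are smooth, convex, constant near $-\infty$, and equal to $u$ near $+\infty$. By Stokes' formula, the mass of $(dd^c\psi)^j\wedge(dd^c\psi')^{k-j}$ on $W\cap\{u<a\}$ is $f'(a)^jh'(a)^{k-j}\theta_{[W]}(a)$. After an integration by parts, the right side of \eqref{BE} becomes
$$
\int_{\mathbb R}\big((h')^{k+1}-(f')^{k+1}\big)\theta_{[W]}\,du .
$$
Let $f$ and $h$ be mollifications tending uniformly to $\max(u,s)$ and $\max(u,0)$. The limit is $\int_0^s\theta_{[W]}$. The lemma follows, since the volume of a Hermitian unit ball is inversely proportional to the determinant.
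\end{proof}

Free modules require a Szeg\H o theorem for matrix symbols that may degenerate on the sphere. For continuous scalar symbols, see \cite{Me}.

\begin{lem}\label{szego}
Let $p$ be an $N\times l$ polynomial matrix of generic rank $l$. The determinant $G_n$ of the form $\|pq\|^2$ relative to $\|q\|^2$ on $\cP^l_{\le n}$ satisfies
$$
\log G_n=\frac{n^d}{d!}\int\log\det(p^*p)\,d\sigma+o(n^d).
$$
\end{lem}

\begin{proof}
Put $b(j)=\binom{j+d-1}{d-1}$ and $a=\deg p$. The Drury-Arveson form is the $L^2(\sigma)$ form of $b(R)$. Multiplication by $p$ does not lower the order of vanishing at $0$, and it raises degrees by at most $a$. By the min-max principle, the eigenvalues of this form on $p\cP^l_{\le n}$ lie between those of $b(R)$ and $b(R+a)$ on $\cP^l_{\le n}$. Passing to $L^2(\sigma)$ norms therefore changes $\log G_n$ by $O(n^{d-1})$.

We now work in $L^2(\sigma)\otimes\C^l$. Put $\Phi=p^*p$, and let $T_n(\Psi)$ be the compression of a matrix function $\Psi$ to $\cP^l_{\le n}$. Unitary invariance gives
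$$
\tr T_n(\Psi)=\binom{n+d}{d}\int\tr\Psi\,d\sigma .
$$
Jensen's operator inequality $\log T_n(\Phi+\eps)\ge T_n(\log(\Phi+\eps))$, with $\eps\to0$, gives the lower bound.

On scalar $L^2(\sigma)$ we have
$$
\sum_i\|[\Pi_n,z_i]\|_2^2=2\binom{n+d}{d}-2\binom{n-1+d}{d}=O(n^{d-1}).
$$
Hence $\tr T_n(\Phi)^j=\tr T_n(\Phi^j)+o(n^d)$ for each $j$. Polynomial approximation of $\log(x+\eps)$ gives
$$
\log\det T_n(\Phi)\le\log\det T_n(\Phi+\eps)=\frac{n^d}{d!}\int\log\det(\Phi+\eps)\,d\sigma+o(n^d).
$$
Letting $\eps\to0$ gives the upper bound.
\end{proof}

\begin{prop}\label{det}
For every $s\in\mathbb R$,
\begin{equation}\label{wJ}
w_n(J^h,s)=-ls\binom{n+d}{d+1}+\frac{n^{k+1}}{(k+1)!}\int_0^s\theta(u)\,du+o(n^{k+1}).
\end{equation}
Moreover,
\begin{equation}\label{hilb}
\dim\cP^N_{\le n}/J_{\le n}=(N-l)\binom{n+d}{d}+\theta(\infty)\frac{n^k}{k!}+O(n^{k-1}).
\end{equation}
\end{prop}

\begin{proof}
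The variable $z_0$ is not a zero divisor on $S^N/J^h$. Hence $\widetilde J^h/J^h$ has no component at infinity, and
\begin{equation}\label{hilbT}
\dim\widetilde J_{\le n}/J_{\le n}=\Big(\sum_Vm_V\deg V\Big)\frac{n^k}{k!}+O(n^{k-1}).
\end{equation}
If $l=N$, this is \eqref{hilb}, and \eqref{wJ} follows from Lemma \ref{torsion} applied to $S^N/J^h$. The case $l=0$ is trivial.

Suppose that $0<l<N$, so $k=d-1$. Choose $S$-independent elements $p_1,\dots,p_l$ of $J^h$ of a common degree $a$, and let $F$ be the free module they generate. Write $p_1\wedge\dots\wedge p_l=h\gamma^h$ with $h\in S$. The localization of $S$ at a prime of height one is a discrete valuation ring, over which $\widetilde J^h$ becomes a direct summand of $S^N$. So the divisor of $\widetilde J^h/F$ is the divisor of $h$. Comparing degrees in
$$
\dim\widetilde J_{\le n}=l\binom{n-a+d}{d}+\deg h\,\frac{n^{d-1}}{(d-1)!}+O(n^{d-2}),\qquad \deg h=la-\deg\gamma,
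$$
and using \eqref{hilbT}, we get \eqref{hilb}.

Let $g=h(1,\cdot)\gamma$. The Poincar\'e-Lelong formula gives
$$
dd^c\log|g|^2=\Omega_J+[J^h/F].
$$
Apply Lemma \ref{szego} to the matrices $p(e^{-s/2},\cdot)$ and $p(1,\cdot)$, where $p$ has columns $p_i$. At $(e^{-s/2},\xi)$ we have $\det p^*p=e^{-sla}|g(e^{s/2}\xi)|^2$. By \eqref{Jensen},
$$
w_n(F,s)=l\,w_{n-a}(S,s)+\frac{n^d}{d!}\Big(-sla+\int_0^s\theta_{dd^c\log|g|^2}\Big)+o(n^d).
$$
By \eqref{free}, $l\,w_{n-a}(S,s)=l\,w_n(S,s)+sla\,n^d/d!+O(n^{d-1})$. Adding the formula of Lemma \ref{torsion} for $J^h/F$ gives \eqref{wJ}.
\end{proof}

\section{The second curvature of polynomial submodules}

We now pass from determinants to traces. Let $[J]$ be the closure of $J$ in $\sH$. Let $J^\loc$ be the set of $f\in\sH$ that are sections of $\cO J$ on $\B$. It is a closed submodule containing $[J]$. Let $Q_n$ be the orthogonal projection onto $J_{\le n}$. Once $0<\eps<1$ is fixed, we write
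$$
n'=\lceil(1+\eps)n\rceil,\qquad n''=(n')'.
$$
The key lemma says that, outside a small subspace, projection onto $J^\loc$ hardly raises the degree.

\begin{lem}\label{gap}
For each $\eps$ there is $\delta>0$ with the following property. For large $n$ there is a subspace $\mathcal S_n\subset\cP^N_{\le n}$ of codimension at most $\eps n^k$ such that
$$
\|(P_{J^\loc}-Q_{n'})p\|\le e^{-\delta n}\|p\|,\qquad p\in\mathcal S_n .
$$
The same estimate then holds with $[J]$ in place of $J^\loc$.
\end{lem}

\begin{proof}
Let $p_i$ be finitely many generators of $J$, of degree at most $a$. Fix $\rho<1$. By Theorem B and the open mapping theorem, every $f\in J^\loc$ can be written as $\sum g_ip_i$, with $g_i$ holomorphic and $\sup_{\rho\B}|g_i|\le C_\rho\|f\|$. Put $y=\sum(\Pi_{n-a}g_i)p_i$. Since $\rho$ is arbitrary, we obtain for every $f\in J^\loc$ an element
\begin{equation}\label{trunc}
y\in J_{\le n}\quad\text{with}\quad\Pi_{n-a}(f-y)=0,\qquad\|y\|\le e^{o(n)}\|f\|,
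\end{equation}
uniformly in $f$.

Take $f\in J^\loc\ominus J_{\le n'}$ and $p\in\cP^N_{\le n}$, and use \eqref{trunc} with $n'$ in place of $n$. For large $n$,
$$
\langle p,f\rangle=\langle p-Q_{n'}p,f-y\rangle=-\langle(I-\Pi_{n'-a})Q_{n'}p,f-y\rangle .
$$
Therefore
\begin{equation}\label{offd}
\|(P_{J^\loc}-Q_{n'})p\|\le e^{o(n)}\|(I-\Pi_{n'-a})Q_{n'}p\| .
\end{equation}

For $s>0$, consider the idempotent $X=e^{sR/2}Q_{n'}e^{-sR/2}$ on $\cP^N_{\le n'}$. Its nonzero singular values are at least $1$. The product of their squares is the product of the determinants of the compressions of $e^{sR}$ and $e^{-sR}$ to $J_{\le n'}$. By \eqref{wJ}, the logarithm of this product is
$$
w_{n'}(J^h,s)+w_{n'}(J^h,-s)\le Cs\big(\theta(s)-\theta(-s)+o(1)\big)n^{k+1},
$$
with $C$ independent of $s$. Since $\theta$ is continuous, we can fix $s$ so small that, for large $n$, at most $\eps n^k$ singular values of $X$ exceed $e^{s\eps n/8}$. Now
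$$
(I-\Pi_{n'-a})Q_{n'}\Pi_n=(I-\Pi_{n'-a})e^{-sR/2}\,X\,e^{sR/2}\Pi_n ,
$$
and $n'-a-n\ge\eps n/2$. So at most $\eps n^k$ singular values of this operator exceed $e^{-s\eps n/8}$. By \eqref{offd}, we may take $\delta=s\eps/9$. The last assertion holds because $J_{\le n'}\subset[J]\subset J^\loc$.
\end{proof}

\begin{prop}\label{alg}
If $\mathcal N=[J]$ or $\mathcal N=J^\loc$, then
$$
t_n(\mathcal N)=(N-l)\binom{n+d}{d}+\theta(0)\frac{n^k}{k!}+o(n^k).
$$
\end{prop}

\begin{proof}
By the Cauchy-Binet formula, $w_n(J^h,s)$ is convex in $s$. Its derivative at $0$ is $\tr Q_n(R-n)=-\sum_{j<n}\tr Q_n\Pi_j$. When convex functions converge to a differentiable function, their derivatives converge as well. So \eqref{wJ} gives
\begin{equation}\label{ces}
\sum_{j<n}\tr Q_n\Pi_j=l\binom{n+d}{d+1}-\theta(0)\frac{n^{k+1}}{(k+1)!}+o(n^{k+1}).
\end{equation}

We claim that $Q_n$ can be replaced by $P_{\mathcal N}$ in \eqref{ces}. If $j'\le n$, Lemma \ref{gap} applied to the largest such $j$ gives
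$$
0\le\tr(P_{\mathcal N}-Q_n)\Pi_j\le\eps n^k+o(1).
$$
For the remaining $O(\eps n)$ values of $j$, this trace is at most $\dim\Pi_nJ^\loc/J_{\le n}$. That dimension is $O(n^k)$. This is clear if $\dim\cP^N/J\le k$. If $k=d-1$, it follows from the equality $\Pi_nJ^\loc=\Pi_nJ_{\le n+a}$, which is a consequence of \eqref{trunc}. Since $\eps$ is arbitrary, the claim follows.

Thus the numbers $a_j=l\binom{j+d}{d}-\tr P_{\mathcal N}\Pi_j$ satisfy
\begin{equation}\label{ces2}
\sum_{j<n}a_j=\theta(0)\frac{n^{k+1}}{(k+1)!}+o(n^{k+1}).
\end{equation}
We have $P_{\mathcal N}\ge\sum_iM_{z_i}P_{\mathcal N}M_{z_i}^*$. By \eqref{norms}, the quotients
$$
\tr P_{\mathcal N}(\Pi_j-\Pi_{j-1})\Big/\binom{j+d-1}{d-1}
$$
therefore increase with $j$. By \eqref{ces2} their limit is $l$. Hence $(a_j)$ is increasing. Comparing \eqref{ces2} at $n$ and at $(1\pm\eps)n$ now gives $a_n=\theta(0)n^k/k!+o(n^k)$, which is the assertion.
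\end{proof}

\section{Jets on the boundary of a variety}

A submodule that is not generated by polynomials will be compared with $[J]$ and $\widetilde J^\loc$ through jets along the torsion. This section provides the three lemmas needed for that.

Let $X\subset\C^d$ be an algebraic set of pure dimension $k$, with ideal sheaf $\cI$. If $\mathcal G$ is a coherent sheaf whose support has dimension at most $k$, we write $\ell_Z(\mathcal G)$ for its generic length along a component $Z$ of $X\cap\B$.

\begin{lem}\label{generic}
Let $\mathcal F\subset\cO^N$ be coherent on an open set, and let $m\ge0$. Outside a nowhere dense analytic subset of $X$, the following holds for every complement $L$ of $T_zX$. The codimension of the space of $m$-jets at $z$ of the restrictions of $\mathcal F_z$ to $z+L$ equals the generic length of $\cO^N/(\mathcal F+\cI^{m+1}\cO^N)$ along the component through $z$.
\end{lem}

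\begin{proof}
Call this quotient $\mathcal G$. Discard the singular points of $X$, and the points where some $\cI^j\mathcal G/\cI^{j+1}\mathcal G$ is not locally free on $X$. At a remaining point, projection along $L$ identifies $X$ locally with an open subset of $\C^k$. Then $\mathcal G$ is free over $\cO_{\C^k}$, of rank equal to its generic length. Its fibre at $z$ is the jet space modulo the jets of $\mathcal F_z$.
\end{proof}

Let $\Gamma$ be the set of smooth points $\zeta\in X\cap\partial\B$ with $T_\zeta X\not\subset\zeta^\perp$. It is a real-analytic manifold of dimension $2k-1$. Let $\nu$ be the measure on $\Gamma$ given by the form $\alpha\wedge\beta^{k-1}$, where $\alpha=\frac1{2\pi}\operatorname{Im}\langle dz,z\rangle$, so $d\alpha=\beta$. Each point of $\Gamma$ lies in the closure of exactly one $Z$. The singular set of $X$ has real dimension at most $2k-2$, and $\alpha$ vanishes on $T_\zeta X$ at the smooth points of $(X\cap\partial\B)\setminus\Gamma$. So Stokes' formula for semianalytic sets \cite{He} gives
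\begin{equation}\label{stokes}
\nu(\Gamma\cap\overline Z)=\int_Z\beta^k .
\end{equation}
Nowhere dense complex analytic subsets of $X$ are $\nu$-null, again by dimension.

For $\zeta\in\Gamma$, put $L_\zeta=\zeta^\perp\ominus(T_\zeta X\cap\zeta^\perp)$. It is a complement of $T_\zeta X$. Let $P_\zeta$ be the orthogonal projection onto $L_\zeta$. Fix $m\ge0$, and let
$$
\cT_\zeta=\{\varphi\in\cP_{\le m}:\varphi=\varphi\circ P_\zeta\},
$$
with the norm of $H^2_d$. The jet $j_\zeta f\in\cT_\zeta$ is the Taylor polynomial of order $m$ of $y\mapsto f(\zeta+P_\zeta y)$. Jets of vector functions are taken componentwise, and products of jets are truncated at order $m$.

The next lemma counts singular values by comparing two traces, in the manner of Landau \cite{La}.

\begin{lem}\label{count}
Let $U\subset\Gamma$ be compact, and let $\Lambda_\zeta:\cT_\zeta^{N'}\to\cT_\zeta^N$ be a measurable family of linear maps. For each $\eps>0$ there is $c>0$ such that, for large $n$, some subspace $\cV_n\subset\cP^{N'}_{\le n}$ satisfies
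$$
\dim\cV_n\ge\Big(\int_U\rank\Lambda_\zeta\,d\nu-\eps\Big)\frac{n^k}{k!},\qquad
\int_U\|\Lambda_\zeta j_\zeta q\|^2d\nu\ge c\,n^{1-k}\|q\|^2\quad(q\in\cV_n).
$$
\end{lem}

\begin{proof}
Let $\mathcal W_\zeta$ be the spectral subspace of $|\Lambda_\zeta|$ for $[0,c_0]$, and let $a(\zeta)$ be its codimension. For small $c_0>0$, the number $A=\int_Ua\,d\nu$ is as close as we wish to $\int_U\rank\Lambda_\zeta\,d\nu$.

Put $\Sigma_n\varphi(y)=\varphi(y/\sqrt n)$, and let $\pi_n(\zeta)$ be the projection onto the orthogonal complement of $\Sigma_n\mathcal W_\zeta$ in $\cT^{N'}_\zeta$. Define $D_nq(\zeta)=\pi_n(\zeta)\Sigma_nj_\zeta q$. Since $\Sigma_n$ is a contraction,
$$
c_0\|D_nq(\zeta)\|\le c_0\dist(j_\zeta q,\mathcal W_\zeta)\le\|\Lambda_\zeta j_\zeta q\| .
$$
So it suffices to count the singular values of $D_n:\cP^{N'}_{\le n}\to L^2(U,\nu;\cT^{N'})$ that exceed $cn^{(1-k)/2}$. The operator $D_n$ annihilates the $(m+1)$-st power of the ideal of $X$, so its rank is $O(n^k)$.

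We construct an approximate right inverse. Choose $g\in C_c^\infty(0,1)$ with $0\le g\le1$, and put
$$
\kappa_n(\lambda)=\sum_jg(j/n)\frac{j^{k-1}}{(k-1)!}\lambda^j,\qquad
\Theta(\lambda)=\int_0^1g(x)\frac{x^{k-1}}{(k-1)!}e^{-x\lambda}dx .
$$
Then $n^{-k}\kappa_n(1-\lambda/n)\to\Theta(\lambda)$ locally uniformly on $\C$. Repeated summation by parts gives, for all $i,b\ge0$,
\begin{equation}\label{kappa}
|\kappa_n^{(i)}(\lambda)|\le C_{i,b}\,n^{k+i}(1+n|1-\lambda|)^{-b},\qquad|\lambda|\le1 .
\end{equation}
For a section $\varphi=(\varphi_\omega)$, define
$$
F_n\varphi(z)=\int_U\kappa_n(\langle z,\omega\rangle)\,\varphi_\omega(\sqrt n\,z)\,d\nu(\omega).
$$
For large $n$ this is a polynomial of degree at most $n$. If $\varphi\in\cT_\omega$ is homogeneous of degree $i$, then $\|\langle z,\omega\rangle^j\varphi\|^2=\binom{i+j}{i}^{-1}\|\varphi\|^2$. It follows that
\begin{equation}\label{HS}
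\|F_n\|_2^2\le Cn^{2k-1}.
\end{equation}
The operator $D_nF_n$ has kernel $\pi_n(\zeta)G_n(\zeta,\omega)$, where $G_n(\zeta,\omega)\varphi$ is the Taylor polynomial of order $m$ of
\begin{equation}\label{kernel}
y\mapsto\kappa_n\big(\langle\zeta,\omega\rangle+n^{-1/2}\langle y,P_\zeta\omega\rangle\big)\,\varphi\big(\sqrt n\,P_\omega\zeta+P_\zeta y\big).
\end{equation}
Since $G_n(\zeta,\zeta)=\kappa_n(1)I$, we have
\begin{equation}\label{mom1}
\tr D_nF_n=(A\Theta(0)+o(1))n^k .
\end{equation}

Next we estimate $\|D_nF_n\|_2$. Near $\zeta$, use as coordinates of $\omega\in\Gamma$ the number $x=\operatorname{Im}\langle\omega,\zeta\rangle$ and the projection $v$ of $\omega$ to $T_\zeta X\cap\zeta^\perp\cong\C^{k-1}$. As $(x,v)\to0$,
$$
d\nu=(1+o(1))\frac{(k-1)!}{2\pi^k}\,dx\,dv,\qquad|P_\zeta\omega|=O(|x|+|v|^2).
$$
The second estimate holds because the $v$-directions at $\zeta$ are orthogonal to $L_\zeta$. Put $\varrho=|1-\langle\zeta,\omega\rangle|$. Then $|x|+|v|^2\le3\varrho$, so $|P_\zeta\omega|+|P_\omega\zeta|\le C\varrho$ on $U\times U$. From \eqref{kappa} and \eqref{kernel} we obtain, for every $b$,
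\begin{equation}\label{dom}
\|G_n(\zeta,\omega)\|\le C_b\,n^k(1+n\varrho)^{-b}.
\end{equation}
If $\omega$ has coordinates $(x/n,v/\sqrt n)$, then
$$
\langle\zeta,\omega\rangle=1-\frac{ix+|v|^2/2}{n}+O(n^{-2}).
$$
In that case \eqref{kernel} shows that $n^{-k}G_n(\zeta,\omega)$ tends to $\Theta(ix+|v|^2/2)I$. By Plancherel's theorem in $x$ and a Gaussian integral in $v$,
$$
\frac{(k-1)!}{2\pi^k}\iint|\Theta(ix+|v|^2/2)|^2dx\,dv=\int_0^1g(x)^2\frac{x^{k-1}}{(k-1)!}dx\le\Theta(0).
$$
We have $\|\pi_n(\zeta)\|_2^2=a(\zeta)$. Dominated convergence, justified by \eqref{dom}, now gives
\begin{equation}\label{mom2}
\|D_nF_n\|_2^2\le(A\Theta(0)+o(1))n^k .
\end{equation}

Let $L_n$ be the number of singular values of $D_nF_n$ that exceed $\eta>0$. Using $s\le(1+s^2)/2$ for these, we get
$$
|\tr D_nF_n|\le\eta\rank D_n+\tfrac12\big(L_n+\|D_nF_n\|_2^2\big).
$$
By \eqref{mom1} and \eqref{mom2}, $L_n\ge(A\Theta(0)-C\eta)n^k$ for large $n$. By \eqref{HS}, at most $\eta n^k$ singular values of $F_n$ exceed $C_\eta n^{(k-1)/2}$. The inequality $s_{i+j-1}(D_nF_n)\le s_i(D_n)s_j(F_n)$ then shows that at least $L_n-\eta n^k$ singular values of $D_n$ exceed $\eta C_\eta^{-1}n^{(1-k)/2}$. To finish, choose $g$ with $\Theta(0)$ close to $1/k!$, and then choose $\eta$ small.
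\end{proof}

Jets of order less than $k$ have boundary values. This is the source of the condition on the thickness.

\begin{lem}\label{bv}
Let $m=k-1$. For every compact $U\subset\Gamma$, the map $f\mapsto(j_\zeta f)$ extends from $\cP^N$ to a bounded operator $\sH\to L^2(U,\nu;\cT^N)$. If $(f_i)$ is dense in a submodule $\M$, then for almost every $\zeta\in\Gamma\cap\overline Z$ the span of the $j_\zeta f_i$ has codimension at most
$$
\ell_Z\big(\cO^N/(\cO\M+\cI^k\cO^N)\big).
$$
\end{lem}

\begin{proof}
Both statements are local. Choose real-analytic coordinates $(x,v)\in\mathbb R\times\mathbb R^{2k-2}$ on $\Gamma$ with $\operatorname{Im}\langle\partial_x\zeta,\zeta\rangle>0$. Choose also a real-analytic family of unitaries $e(x,v):\C^{d-k}\to L_{\zeta(x,v)}$. Extend $\zeta$ and $e$ holomorphically in $t=x+iy$, and put
$$
\Psi(t,v,w)=\zeta(t,v)+e(t,v)w .
$$
The identity theorem gives $\zeta(t,v)\in X$. At $y=0$ we have $\partial_y|\zeta|^2<0$. So $(t,v)$ are real coordinates on $X$, and $\Psi$ is a local diffeomorphism into $\C^d$. Moreover $\langle e(t,v)w,\zeta(t,v)\rangle=O(y|w|)$. Hence, for a small constant $c$,
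$$
1-|\Psi|^2\asymp y\quad\text{when }y>0,\ |w|\le c\sqrt y .
$$

For $f\in\sH$ and $|\mu|\le k-1$, put $F_\mu(t,v)=\partial_w^\mu(f\circ\Psi)(t,v,0)$. This function is holomorphic in $t$. Cauchy's estimates in $w$ give
$$
\sum_{i\le d}|\partial_t^iF_\mu|^2\le Cy^{-|\mu|-(d-k)}\int_{|w|<c\sqrt y}\sum_{|\alpha|\le d}|(\partial^\alpha f)\circ\Psi|^2dw .
$$
Since $|\mu|+d-k\le d-1$, integration over a small box with $y>0$ gives
$$
\int y^{2d-1}\sum_{i\le d}|\partial_t^iF_\mu|^2\,dx\,dy\,dv
\le C\int_\B(1-|z|^2)^d\sum_{|\alpha|\le d}|\partial^\alpha f|^2\le C\|f\|^2 .
$$
The last inequality follows from \eqref{norms}, one degree at a time.

Choose a smooth Jordan domain $D$ in the $t$-rectangle whose boundary contains a real interval about $0$. By the Littlewood-Paley formula and conformal mapping, the square of the norm of $F$ in the Hardy space $H^2(D)$ is comparable to $\int_D\dist(t,\partial D)^{2d-1}\sum_{i\le d}|F^{(i)}|^2$. As $\dist(t,\partial D)\le y$, we obtain
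$$
\int\|F_\mu(\cdot,v)\|^2_{H^2(D)}dv\le C\|f\|^2 .
$$
This proves boundedness. It also identifies $j_\zeta f$ with the boundary values of the $F_\mu$.

For almost every $v$, the functions $F_\mu(\cdot,v)$ attached to all the $f_i$ lie in $H^2(D)$, and $\zeta(D,v)$ contains a point where Lemma \ref{generic} applies to $\cO\M$. At that point, some minor of the required size in the jets of the $f_i$ is nonzero. This minor belongs to the Nevanlinna class of $D$, so its boundary values are nonzero almost everywhere.
\end{proof}

\section{The second Gauss-Bonnet-Chern formula}

We can now prove the main results. Let $\M$, $J$ and $k$ be as in the Introduction, and put $\widetilde\M=\widetilde J^\loc$. Both $J$ and $\widetilde J$ satisfy \eqref{adm}, and $K=\chi=N-l$. Every $f\in\M$ satisfies $f\wedge\gamma=0$. Since $\cO$ is flat over $\cP$, it follows that
$$
[J]\subset\M\subset\widetilde\M .
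$$
Let $X$ be the union of the varieties $V$. For each $V$, either $\widetilde J=\cP^N$, or $\mathfrak p_V$ is principal and $\cP^N/\widetilde J$ is torsion free. In both cases $\widetilde J\cap\mathfrak p_V^{m+1}\cP^N=\mathfrak p_V^{m+1}\widetilde J$. So if $m+1$ is at least the thickness, then
\begin{equation}\label{thick}
\cO\widetilde J\cap\cI^{m+1}\cO^N\subset\cO J\quad\text{at generic points of }X .
\end{equation}
In this case, adding $\cI^{m+1}\cO^N$ to the sheaves $\cO J\subset\cO\M\subset\cO\widetilde J$ does not change the generic lengths of their quotients.

\begin{lem}\label{lower}
We have
$$
\liminf_{n\to\infty}\frac{k!}{n^k}\tr(P_{\widetilde\M\ominus\M}\Pi_n)\ge\sum_Zm_Z\int_Z\beta^k .
$$
\end{lem}

\begin{proof}
Fix $\eps$. Let $\delta$, $\mathcal S_n$ and $Q_n$ be as in Lemma \ref{gap} for $\widetilde J$. Choose $\rho\in(e^{-\delta},1)$, and write $f_\rho(z)=f(\rho z)$. We apply Section 4 to $\rho^{-1}X$, with $m$ as in \eqref{thick} and with a compact set $U\subset\Gamma$.

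Let $\pi_\zeta$ be the projection onto the orthogonal complement of $\{j_\zeta f_\rho:f\in\M\}$ in $\cT^N_\zeta$, and put $Bf(\zeta)=\pi_\zeta j_\zeta f_\rho$. For $f$ homogeneous of degree $i$ we have $\|j_\zeta f\|\le C(1+i)^m\|f\|$. So $B:\sH\to L^2(U,\nu;\cT^N)$ is bounded, and
$$
B\M=0,\qquad\|B(I-\Pi_n)\|\le Cn^m\rho^n .
$$
Let $g_1,\dots,g_{N'}$ generate $\widetilde J$, and put $\Lambda_\zeta(\varphi_i)=\pi_\zeta\sum_i\varphi_i\,j_\zeta(g_i)_\rho$. By Lemma \ref{generic} and \eqref{thick}, $\rank\Lambda_\zeta=m_Z$ for almost every $\zeta$ with $\rho\zeta\in Z$. By \eqref{stokes}, we can take $\rho$ so close to $1$, and then $U$ so large, that
$$
\int_U\rank\Lambda_\zeta\,d\nu\ge\sum_Zm_Z\int_Z\beta^k-\eps .
$$

Let $\cV_n$ be given by Lemma \ref{count}. For $q\in\cV_n$, the vector $x=\sum(q_i)_{1/\rho}\,g_i\in\widetilde\M$ satisfies
$$
\|x\|\le C\rho^{-n}\|q\|,\qquad\|Bx\|\ge cn^{-k}\|q\| .
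$$
The operator $BP_{\widetilde\M}$ has the same singular values as its adjoint. Hence there is a subspace $\mathcal Y$ of dimension $\dim\cV_n$ on which
$$
\|P_{\widetilde\M}B^*y\|\ge cn^{-k}\rho^n\|y\| .
$$
Restrict to those $y\in\mathcal Y$ with $\Pi_{n'}B^*y\in\mathcal S_{n'}$. The vector $u=P_{\widetilde\M}B^*y$ lies in $\widetilde\M\ominus\M$, and
$$
\|u-Q_{n''}\Pi_{n'}B^*y\|\le C(n^m\rho^{n'}+e^{-\delta n})\|y\|=o(1)\|u\| .
$$
Thus $\|\Pi_{n''}u\|=(1-o(1))\|u\|$, uniformly in $u$, and
$$
\tr(P_{\widetilde\M\ominus\M}\Pi_{n''})\ge(1-o(1))\big(\dim\cV_n-\eps(n')^k\big).
$$
The trace increases with the index of $\Pi$. Letting $n\to\infty$ and then $\eps\to0$ completes the proof.
\end{proof}

\begin{lem}\label{upper}
If the thickness is at most $k$, then
$$
\liminf_{n\to\infty}\frac{k!}{n^k}\tr(P_{\M\ominus[J]}\Pi_n)\ge\int_\B(\Omega_J-\Omega_\M)\wedge\beta^k .
$$
\end{lem}

\begin{proof}
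Fix $\eps$. This time let $\delta$, $\mathcal S_n$ and $Q_n$ refer to $J$. We apply Section 4 to $X$ with $m=k-1$. Let $\pi_\zeta$ be the projection onto the orthogonal complement of $j_\zeta J$, and let $(f_i)$ be dense in $\M$.

By Lemmas \ref{generic} and \ref{bv} and by \eqref{thick}, for almost every $\zeta\in\Gamma\cap\overline Z$ the vectors $\pi_\zeta j_\zeta f_i$ span a space of dimension at least $\ell_Z(\cO\M/\cO J)=m_V-m_Z$, where $Z\subset V$. Put $\Lambda_\zeta(\varphi_i)=\pi_\zeta\sum_{i\le N'}\varphi_i\,j_\zeta f_i$. By \eqref{stokes}, we can choose $N'$ and a compact $U$ with
$$
\int_U\rank\Lambda_\zeta\,d\nu\ge\int_\B(\Omega_J-\Omega_\M)\wedge\beta^k-\eps .
$$
Let $\cV_n$ be given by Lemma \ref{count}. For $q\in\cV_n$, put
$$
x=\sum_iq_if_i,\qquad u=x-P_{[J]}x\in\M\ominus[J].
$$
The map $f\mapsto(\pi_\zeta j_\zeta f)$ is bounded by Lemma \ref{bv}, and it annihilates $[J]$. By continuity it sends $x$ to $(\Lambda_\zeta j_\zeta q)$. Therefore
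\begin{equation}\label{ubig}
\|u\|\ge cn^{(1-k)/2}\|q\| .
\end{equation}

Split $f_i=p_i+h_i$ with $p_i=\Pi_{\lfloor\eps n\rfloor}f_i$. By \eqref{norms}, the square of the Hilbert-Schmidt norm of $q\mapsto\sum q_ih_i$ on $\cP^{N'}_{\le n}$ is
$$
\sum_i\sum_{|\alpha|\le n}\frac{|\alpha|!}{\alpha!}\|z^\alpha h_i\|^2
\le\sum_{j\le n}\Big(1+\frac{d-1}{\eps n}\Big)^j\sum_i\|h_i\|^2=o(n).
$$
Write this bound as $\eta_n^3n$, with $\eta_n\to0$. On a subspace of codimension at most $\eta_nn^k$ we then have
$$
\Big\|\sum q_ih_i\Big\|\le\eta_nn^{(1-k)/2}\|q\| .
$$
Restrict $q$ to this subspace, and require also that $p=\sum q_ip_i$ lies in $\mathcal S_{n'}$. The multiplier norm of a homogeneous polynomial equals its norm, so $\|p\|\le C\sqrt n\|q\|$. Using \eqref{ubig}, we obtain
$$
\|u-(p-Q_{n''}p)\|\le\|x-p\|+e^{-\delta n}\|p\|=o(1)\|u\| .
$$
Hence
$$
\tr(P_{\M\ominus[J]}\Pi_{n''})\ge(1-o(1))\big(\dim\cV_n-\eps(n')^k-\eta_nn^k\big),
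$$
and we conclude as in Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{hilb}, $\chi'=\theta(\infty)$. So the equality in the first display is \eqref{LJ}. By \eqref{tr},
$$
t_n(\widetilde\M)+\tr(P_{\widetilde\M\ominus\M}\Pi_n)=t_n(\M)=t_n([J])-\tr(P_{\M\ominus[J]}\Pi_n).
$$
Proposition \ref{alg} for $J$ gives the upper bound for $\overline K'$. Since $\Omega_{\widetilde J}=dd^c\log|\gamma|^2$, Proposition \ref{alg} for $\widetilde J$ and Lemma \ref{lower} give the lower bound for $\underline K'$. The two bounds coincide if $\M=[J]$. If the thickness is at most $k$, Lemma \ref{upper} improves the upper bound to $\int_\B\Omega_\M\wedge\beta^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
$(2)\Rightarrow(1)$ is clear.

$(3)\Rightarrow(2)$: As in \cite{Fa}, we compare with the Samuel multiplicity at the origin. Since $\gamma$ is homogeneous, $\widetilde J$ is graded, and $\Pi_n\M\subset\widetilde J_{\le n}$. Let $\mathfrak m$ be the maximal ideal of $\cO_0$, and let $G=(\cO\widetilde J/\cO\M)_0$. By the Artin-Rees lemma, the images of $\cO_0\widetilde J\cap\mathfrak m^{n+1}\cO_0^N$ form an $\mathfrak m$-stable filtration of $G$. Their colengths are the numbers $\dim\widetilde J_{\le n}/\Pi_n\M$.

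The germ at $0$ of the cone $V$ is irreducible and has multiplicity $\deg V$. Local algebraicity along $V$ says that $G$ has length $m_V$ along this germ. By the associativity formula for multiplicities,
$$
\dim\widetilde J_{\le n}/\Pi_n\M=\Big(\sum_Vm_V\deg V\Big)\frac{n^k}{k!}+O(n^{k-1}).
$$
Comparing with \eqref{hilbT}, we get
$$
0\le r_n-t_n=\tr(P_\M\Pi_n)-\dim J_{\le n}\le\dim\Pi_n\M/J_{\le n}=O(n^{k-1}).
$$

Now assume $(1)$. Theorem \ref{main1} gives $\theta(0)=\theta(\infty)$. So the increasing function $\theta_\Omega$ is constant on $[0,\infty)$ for each summand $\Omega$ of $\Omega_J$.

For $\Omega=[V]$, formula \eqref{LJ} shows that the image of $V\setminus\{0\}$ in $\mathbb P^{d-1}$ has dimension less than $k$. The closure of the cone over this image is irreducible, contains $V$, and has dimension at most $k$. Hence it equals $V$.

For $\Omega=dd^c\log|\gamma|^2$, formula \eqref{Jensen} shows that $\theta_\Omega(u)$ is the average over $\xi$ of the Riesz mass of $t\mapsto\log|\gamma(t\xi)|^2$ in $|t|^2<e^u$. So for almost every $\xi$ this function is harmonic in $|t|>1$, which forces the direction of $\gamma(t\xi)$ to be independent of $t$. Thus $\gamma(2z)$ is a rational multiple of $\gamma(z)$. Both vectors have entries without a common factor, so the multiple is constant and $\gamma$ is homogeneous.

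Finally, suppose also that $\M$ is generated by polynomials or has thickness at most $k$. Then Theorem \ref{main1} gives $\int_\B(\Omega_J-\Omega_\M)\wedge\beta^k=0$. So $\cO\M/\cO J$ has generic length zero along each $V\cap\B$, and $(3)$ holds.
\end{proof}

\section{Examples and sharpness}

The first two examples show that $K'$, unlike $K$, need not be an integer.

\begin{exam}
Let $\M=\{(f,z_1f):f\in H^2_2\}$. Here $K=\chi=1$, $\gamma=(1,z_1)$, and there is no torsion. Theorem \ref{main1} and \eqref{Jensen} give
$$
\chi'=1,\qquad K'=\int\frac{|\xi_1|^2}{1+|\xi_1|^2}\,d\sigma=1-\log2 .
$$
This can be checked with the orthogonal basis $(z^\alpha,z_1z^\alpha)$ of $\M$, which gives $r_n-t_n=\sum_{j=0}^n\frac{n+1}{n+j+2}\sim n\log2$.
\end{exam}

\begin{exam}
Let $\M\subset H^2_2$ be generated by $z_2-z_1^2$. Then $K=\chi=0$ and $\chi'=2$. The second curvature is the area of the parabola inside $\B$ divided by $\pi$, so $K'=(5-\sqrt5)/2$.
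\end{exam}

The next example shows that $t_n$ need not have a complete asymptotic expansion in integer powers of $n$, even when $\M$ is generated by polynomials.

\begin{exam}
Let $\M\subset H^2_3\otimes\C^2$ be generated by $(z_3^2,0)$, $(0,z_3)$ and $(z_3,z_1^2)$. The first two vectors generate a graded submodule. Its orthogonal complement in $\M$ has the orthogonal basis $z_1^iz_2^j(z_3,z_1^2)$. Only the vectors with $i+j=n-1$ contribute to $r_n-t_n$, and
$$
r_n-t_n=\sum_{i=0}^{n-1}\frac{n+1}{n+1+(i+1)(i+2)}\sim\frac\pi2\sqrt n .
$$
\end{exam}

For Theorem \ref{main3} we use a result of Abakumov and Doubtsov \cite{AD}. Let $v$ be a positive, continuous, increasing and unbounded function on $[0,1)$ such that $\log v(r)$ is convex in $\log r$. Then there are $N$ and a holomorphic map $F$ from the unit ball $\B_k$ of $\C^k$ to $\C^N$ with $|F(z)|\asymp v(|z|)$.

\begin{proof}[Proof of Theorem \ref{main3}]
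Choose such an $F$ for
$$
v(r)^2=\sum_{j\ge0}\frac{r^{2j}}{\log^2(j+2)}\asymp\frac1{(1-r)\log^2(e/(1-r))}.
$$
Then $F$ belongs to the Bergman space $L^2_a(\B_k)\otimes\C^N$. Let $\mathcal N$ be the closed submodule that it generates there.

We first show that $\mathcal N$ is thin. Write $I(h,r)$ for the mean of $|h|^2$ over the sphere of radius $r$. Let $h=qF$, with $q$ a polynomial, and let $r=1-1/n$. Since $I(q,\cdot)$ is increasing,
$$
\|h\|^2\ge c\,I(q,r)\int_r^1v^2\ge\frac{c\,I(q,r)}{\log n}.
$$
On the other hand, the homogeneous part $h_n$ of degree $n$ satisfies
$$
\|h_n\|^2\le\frac Cn\,I(h,r)\le\frac{C\,I(q,r)}{\log^2n}.
$$
So $\|h_n\|^2\le C\|h\|^2/\log n$ for all $h\in\mathcal N$. The homogeneous polynomials of degree $n$ in $k$ variables form a space of dimension $O(n^{k-1})$. Therefore
\begin{equation}\label{thin}
\tr(P_{\mathcal N}\Pi_n)=o(n^k).
\end{equation}

Let $J_0=(z_{k+1}^{k+1},z_{k+2},\dots,z_d)\cP^N$. For $\alpha\in\mathbb N^k$, the number $\|z^\alpha z_{k+1}^k\|^2=\alpha!\,k!/(|\alpha|+k)!$ is the square of the normalized Bergman norm of $z^\alpha$. So multiplication by $z_{k+1}^k$ embeds the Bergman space isometrically in $[J_0]^\perp$, and
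$$
\M=[J_0]\oplus z_{k+1}^k\mathcal N
$$
is a closed submodule of $\sH$. It is locally algebraic, because $J_0$ has rank $N$. Put $a_n=\dim\cP^N_{\le n}/(J_0)_{\le n}$, so $a_n\sim N(k+1)n^k/k!$. Since $J_0$ is graded, \eqref{thin} gives
$$
a_n-o(n^k)=t_n(\M)\le r_n(\M)\le a_n .
$$
Thus $\cP^N/J$ has dimension $k$, and $K'=\chi'=N(k+1)$.

The only component is $V=\C^k\times\{0\}$. The modules $J\supset J_0$ have quotients of the same multiplicity, so they have the same localization at $\mathfrak p_V$. The thickness is therefore $k+1$. At generic points of $V\cap\B$, the sheaf $\cO\M/\cO J$ is generated by $z_{k+1}^kF$ and has length one. Hence $\int_\B\Omega_\M\wedge\beta^k=N(k+1)-1$, and $\M$ is not locally algebraic along $V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} E. Abakumov and E. Doubtsov, Moduli of holomorphic functions and logarithmically convex radial weights, Bull. Lond. Math. Soc. 47 (2015), 519--532.

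\bibitem{Ar} W. Arveson, The curvature invariant of a Hilbert module over $\C[z_1,\dots,z_d]$, J. Reine Angew. Math. 522 (2000), 173--236. Cited with the numbering of arXiv:math/9808100.

\bibitem{BB} R. Berman and S. Boucksom, Growth of balls of holomorphic sections and energy at equilibrium, Invent. Math. 181 (2010), 337--394.

\bibitem{BE} S. Boucksom and D. Eriksson, Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry, Adv. Math. 378 (2021), 107501.

\bibitem{BG} L. Boutet de Monvel and V. Guillemin, The Spectral Theory of Toeplitz Operators, Princeton University Press, 1981.

\bibitem{De} J.-P. Demailly, Complex Analytic and Differential Geometry, online book, 2012.

\bibitem{DFT} L. Ding, X. Fang and X. Tang, Essential normality and Schatten estimates for polynomial submodules of the Drury--Arveson shift, arXiv:2612.05981.

\bibitem{Fa} X. Fang, The Fredholm index of a pair of commuting operators, Geom. Funct. Anal. 16 (2006), 367--402.

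\bibitem{GR} H. Grauert and R. Remmert, Theory of Stein Spaces, Springer, 1979.

\bibitem{GRS} D. Greene, S. Richter and C. Sundberg, The structure of inner multipliers on spaces with complete Nevanlinna-Pick kernels, J. Funct. Anal. 194 (2002), 311--331.

\bibitem{He} M. Herrera, Integration on a semianalytic set, Bull. Soc. Math. France 94 (1966), 141--180.

\bibitem{La} H. J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, Acta Math. 117 (1967), 37--52.

\bibitem{Me} A. G. Memana, Szeg\H o-type limit theorem in the Drury-Arveson space, arXiv:2508.00708.

\bibitem{Ra} H. Randriambololona, M\'etriques de sous-quotient et th\'eor\`eme de Hilbert-Samuel arithm\'etique pour les faisceaux coh\'erents, J. Reine Angew. Math. 590 (2006), 67--88.

\bibitem{WZZ} P. Wang, R. Zhang and Z. Zhu, Arveson's version of the Gauss-Bonnet-Chern formula for Hilbert modules over the polynomial rings, arXiv:2501.04919.

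\bibitem{WZZ2} P. Wang, R. Zhang and Z. Zhu, Arveson's Gauss-Bonnet-Chern formula for Hilbert modules in the multiplier-algebra framework, arXiv:2606.04398.

\end{thebibliography}
\end{document}
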